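\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EX}{\mathbf E}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp stability criteria for stochastic lattice dynamical systems with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the trivial solution of lattice systems driven by nonlinear multiplicative fractional noise of any Hurst parameter $H\in(0,1)$ and any size. We first show that the Lyapunov exponent of the linearized system is finite, even for spatially homogeneous noise, and that it determines local exponential stability and its rate. For noise that decays in space, in particular for trace class noise, we then give a necessary and sufficient condition for global exponential stability and find the optimal rate.
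\end{abstract}

\section{Introduction}

Differential equations on a lattice describe media made of discrete, locally coupled units, such as excitable cells \cite{Keener}. They also come from discretizing reaction--diffusion equations. When the units are exposed to fluctuations one obtains stochastic lattice dynamical systems (SLDSs), see for instance \cite{BLL}. We consider the SLDS
\begin{equation}\label{sys}
du_i=\big(\nu(\Delta u)_i-\lambda u_i+f_i(u_i)\big)dt+\sigma_ih_i(u_i)\,d\omega_i(t),\qquad i\in\Z^d,
\end{equation}
where $\nu,\lambda>0$, $\Delta$ is the discrete Laplacian, $f_i(0)=h_i(0)=0$, and the $\omega_i$ are independent fractional Brownian motions (fBms) with Hurst parameter $H\in(0,1)$.

Bessaih, Garrido-Atienza, Han and Schmalfu\ss{} \cite{BGHS} studied \eqref{sys} for $d=1$, $H>1/2$ and $\sigma\in\ell^2$. They proved that if the coefficients are \emph{flat}, that is $f_i'(0)=h_i'(0)=0$, then solutions starting in a small random ball decay with any rate $\mu<\lambda$. Local results for other equations with flat coefficients are in \cite{GNS,GS,Hesse}. Ghani Varzaneh and Riedel \cite{GVR} removed flatness for rough evolution equations with finite dimensional noise and $H\in(1/3,1/2]$, by showing that a negative top Lyapunov exponent implies local stability. The criteria for global exponential stability that we know of require small noise \cite{DGNS,Duc}, as do the local criteria in \cite{DHC}.

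Our goal is to replace these sufficient conditions, for the system \eqref{sys}, by necessary and sufficient ones that hold for every $H\in(0,1)$. For any bounded $\sigma$, local exponential stability is equivalent to $\Lambda_0<\lambda$, where $\Lambda_0$ is the Lyapunov exponent of the linearization at zero without the term $-\lambda u$. The optimal rate is $\lambda-\Lambda_0$, and in the flat case the rate $\lambda$ itself is attained (Theorem \ref{local}). If $\sigma$ decays, for which $\sigma_i=o(1/\sqrt{\log|i|})$ or $\sigma\in\ell^2$ suffices, there is a second exponent $\Lambda_\infty$, attached to large amplitudes. Our main result, Theorem \ref{global}, states that global exponential stability is equivalent to
\[
\max\{\Lambda_0,\Lambda_\infty\}<\lambda
\]
together with a controllability condition, and that the optimal rate is $\lambda-\max\{\Lambda_0,\Lambda_\infty\}$. When $f_i=f$ for all $i$, controllability just means $\zeta f(\zeta)<\lambda\zeta^2$ for $\zeta\neq0$. In particular, in the setting of \cite{BGHS} with $\sup_{i,\zeta}f_i(\zeta)/\zeta<\lambda$ and sublinear $h_i$, every bounded set is attracted with rate $\lambda$, however large the noise is. We show by examples that sublinearity cannot be dropped here and that, for $d\ge2$, neither can the decay of $\sigma$.

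The linearization of \eqref{sys} is a parabolic Anderson model, which for $H=1/2$ is classical \cite{CM,CMS}. For $\sigma_i\equiv1$ and general $H$, Kalbasi, Mountford and Viens \cite{KMV} proved that its Lyapunov exponent exists and is finite for $H\le1/2$. For $H>1/2$ they bounded the logarithm of the solution by $Ct\sqrt{\log t}$ and left open whether the exponent is finite. We prove that it is, and we find its order for strong noise (Theorem \ref{lin}).

Since each node has its own scalar noise, the transformation of Doss \cite{Doss} and Sussmann \cite{Suss} applies node by node, and no rough path lift is needed. For the linear system we use the Feynman--Kac formula \cite{KM}, superadditivity and Gaussian concentration, as in \cite{KMV}. The new ingredient is to count lattice paths scale by scale in the Faber--Schauder expansion of the fBm, whose coefficients have summable correlations for every $H$. For the global result we combine local stability, an absorbing ball and a support argument. This combination is familiar from synchronization by noise \cite{FGS}, see \cite{BGV} for additive fractional noise. In place of the Markov property we use a Cameron--Martin shift that changes neither the past, which fixes the absorbing ball, nor the distant future, which fixes the basin of attraction.

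Section 2 collects facts about the noise, and Section 3 constructs the solutions. Section 4 deals with the linear system. Local and global stability are treated in Sections 5 and 6. The appendix contains two technical proofs.

\section{Preliminaries}

We write $|i|$ for the $\ell^1$-norm of $i\in\Z^d$, and $i\sim j$ if $|i-j|=1$. Thus $(\Delta u)_i=\sum_{j\sim i}(u_j-u_i)$. We put $\kappa=2d\nu$. The norm of $\ell^p=\ell^p(\Z^d)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_\infty$. Products of sequences and inequalities between them are componentwise, $\one$ is the constant sequence, and $\ee_i$ is the indicator of $i$.

Let $\Omega$ be the space of families $\omega=(\omega_i)_{i\in\Z^d}$ of continuous functions on $\R$ that vanish at zero. Let $\PP$ be the law of independent two-sided standard fBms. The shift $\theta_t\omega=\omega(\cdot+t)-\omega(t)$ preserves $\PP$. Each $\theta_T$ with $T\ne0$ is mixing, hence ergodic, because the covariances of distant increments tend to zero. The letter $C$ denotes positive constants. The letter $K$ denotes positive, almost surely (a.s.) finite random variables that depend only on $\omega|_{\R^+}$. Both may change from line to line.

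We use three standard Gaussian facts, see \cite{Bog}. In the first two, $(\xi_\alpha)$ is a centered Gaussian process with variances at most $s^2$.
\begin{itemize}
\item[(G1)] If there are $m$ indices, then $\E\max_\alpha\xi_\alpha\le s\sqrt{2\log m}$.
\item[(G2)] Let $Y$ be an a.s. finite countable supremum of the $\xi_\alpha$, or let $Y=\log\int e^{\xi_\alpha}\pi(d\alpha)$ with a finite measure $\pi\ne0$. Then $Y$ is integrable and $\PP(Y>\E Y+y)\le e^{-y^2/(2s^2)}$ for $y>0$.
\item[(G3)] If $q\in\Omega$ has finitely many nonzero components and $\dot q_i\in C_c^\infty(\R)$, then the translation $\omega\mapsto\omega+q$ preserves $\PP$-null sets.
\end{itemize}
The last fact is the Cameron--Martin theorem. It applies because the spectral density of fractional noise is a multiple of $|\xi|^{1-2H}$, and $\int|\widehat{\dot q_i}(\xi)|^2|\xi|^{2H-1}d\xi<\infty$.

Put $\Sigma(y)=\sum_{i:\sigma_i\neq0}\exp(-y/\sigma_i^2)$. The first of the following conditions is assumed throughout, and the other two only where stated.
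\begin{itemize}
\item[\bf(A1)] $H\in(0,1)$ and $\sigma\in\ell^\infty$.
\item[\bf(A2)] $\Sigma(y)<\infty$ for some $y>0$.
\item[\bf(A2$'$)] $\Sigma(y)<\infty$ for every $y>0$.
\end{itemize}
Since $e^{-y/s^2}\le s^2/y$, every $\sigma\in\ell^2$ satisfies (A2$'$). Define the weight
\[
w_i=1\quad\text{if (A2) holds},\qquad w_i=e^{\sqrt{|i|}}\quad\text{otherwise}.
\]
In both cases $w_j\le w_ie^{\sqrt{|i-j|}}$. Let $\bar H=\max\{H,1/2\}$ and $\sigma_{i,m}=\max_{|j-i|\le m}|\sigma_j|$. The next lemma is proved in the appendix.

\begin{lemma}\label{BC}
Let $L\ge1$. For each $m\in\N$ and $i\in\Z^d$ let $\mathcal Y_{m,i}$ be a set of at most $Lm^L$ real random variables, depending on $\omega|_{\R^+}$, such that
\[
\PP(Y>y)\le\exp\big(-y^2/(Lm^{2\bar H}\sigma_{i,Lm}^2)\big),\qquad y>0,\ Y\in\mathcal Y_{m,i}.
\]
Then for each $\eps>0$, a.s., $Y\le K+\eps(m+\log w_i)$ for all $m$, $i$ and $Y\in\mathcal Y_{m,i}$.
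\end{lemma}

Together with (G2), the lemma gives for each $\eps>0$
\begin{equation}\label{osc}
B_{i,n}:=|\sigma_i|\sup_{n\le s,t\le n+1}|\omega_i(t)-\omega_i(s)|\le K+\eps(n+\log w_i),\qquad n\ge0,\ i\in\Z^d.
\end{equation}
By (G2) and the Borel--Cantelli lemma, a.s. for every $T$ and as $|i|\to\infty$,
\begin{equation}\label{far}
\sup_{|t|\le T}|\sigma_i\omega_i(t)|=O\big(\sqrt{\log|i|}\big),\qquad\text{and under (A2$'$)}\quad \sup_{|t|\le T}|\sigma_i\omega_i(t)|\to0 .
\end{equation}
Fix $\beta\in(0,H)$. Let $[\omega_i]_\beta$ be the $\beta$-H\"older seminorm on $[0,1]$, and set
\[
Q_i(\omega)=1+(|\sigma_i|[\omega_i]_\beta)^{1/\beta},\qquad Q=\sup_iQ_i .
\]
The interval $[0,1]$ can be cut into at most $Q_i$ equal pieces on which $\sigma_i\omega_i$ oscillates by at most $1$. Under (A2) the same holds with $Q$, for all $i$ at once. By (G2) each $Q_i$ is integrable, and
\[
\PP\big(\sup_i|\sigma_i|[\omega_i]_\beta>C+y\big)\le e^{-y^2/(4\|\sigma\|^2)}\,\Sigma(y^2/4).
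\]
So under (A2), $Q$ is integrable and $t\mapsto\sigma\omega(t)$ is locally H\"older continuous in $\ell^\infty$. These path properties hold on a $\theta$-invariant set of full measure, on which we work.

\section{Pathwise solutions of the lattice system}

The coefficients satisfy the following standing assumption.
\begin{itemize}
\item[\bf(A3)] $f_i\in C^1(\R)$, $h_i\in C^2(\R)$ and $f_i(0)=h_i(0)=0$. There is $D\ge1$ such that $|f_i'|,|h_i'|,|h_i''|\le D$ and $|f_i(\zeta)-f_i'(0)\zeta|\le D\zeta^2$ for all $i$ and $\zeta$.
\end{itemize}
It is implied by the assumptions of the stability theorem in \cite{BGHS}. We write
\[
a^0_i=f_i'(0),\qquad c_i^0=h_i'(0),\qquad F_i(u)=\nu(\Delta u)_i-\lambda u_i+f_i(u_i).
\]
Let $\Phi_i(b,\zeta)$ solve $\partial_b\Phi_i=h_i(\Phi_i)$ with $\Phi_i(0,\zeta)=\zeta$, and denote $\zeta$-derivatives by primes. From $\Phi_i'(b,\zeta)=\exp\int_0^bh_i'(\Phi_i(r,\zeta))dr$ we get
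\begin{equation}\label{flow}
e^{-D|b|}\le\Phi_i'\le e^{D|b|},\qquad|\Phi_i''|\le e^{2D|b|},\qquad|\log\Phi_i'(b,\zeta)-c_i^0b|\le e^{D|b|}|\zeta|.
\end{equation}
Since $\Phi_i(b,0)=0$, the first and third estimates also hold for $\Phi_i(b,\zeta)/\zeta$ in place of $\Phi_i'$.

\begin{definition}\label{sol}
Let $\Gamma$ be $\Z^d$ or a finite subset of it. A \emph{solution on $\Gamma$} is a family $u=(u_i)$ of continuous functions on a time interval, uniformly bounded on compact subintervals, with the following properties. We have $u_i=0$ for $i\notin\Gamma$. For $i\in\Gamma$ and some base time $s$, the function
\[
z_i(t)=\Phi_i(-b_i(t),u_i(t)),\qquad b_i(t)=\sigma_i(\omega_i(t)-\omega_i(s)),
\]
is continuously differentiable and
\begin{equation}\label{zeq}
\dot z_i=\Phi_i'(-b_i,u_i)F_i(u).
\end{equation}
If $\Gamma$ is not mentioned, then $\Gamma=\Z^d$.
\end{definition}

A change of base time composes $z_i$ with a fixed map $\Phi_i(b,\cdot)$. Hence \eqref{zeq} then holds for every base time, and the definition is local in time. For smooth $\omega$ it gives the classical solution, by the chain rule and the identity $\Phi_i'(b,\zeta)h_i(\zeta)=h_i(\Phi_i(b,\zeta))$. The same computation works for Young integrals. The mild solution of \cite{BGHS} solves \eqref{sys} componentwise in the Young sense, because $\Delta$ is bounded. It is therefore a solution in our sense.

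\begin{lemma}\label{comp}
a) Let $u,\tilde u$ be solutions on the same set $\Gamma$, or let $u$ be a solution on $\Gamma$ and $\tilde u\ge0$ a solution on $\Z^d$. If $u(0)\le\tilde u(0)$, then $u(t)\le\tilde u(t)$ for $t\ge0$. In particular, solutions are unique and preserve nonnegativity.

b) If $u\ge0$ is a solution on $\Gamma$, then $u_i(t)\ge e^{-CQ_i(\theta_n\omega)}u_i(s)$ for $n\le s\le t\le n+1$. If moreover $\Gamma=\Z^d$ and $u(0)\ne0$, then $u_i(t)>0$ for all $i$ and $t>0$.
\end{lemma}

\begin{proof}
a) Work on $[0,T]$ with base time $0$, and put $y_i=(z_i-\tilde z_i)^+$. Constants may depend on $T$, $\omega$ and the bounds of the solutions. We have $y_i=0$ for $i\notin\Gamma$. Since $F_i$ is increasing in the neighboring components, \eqref{flow} gives, wherever $z_i>\tilde z_i$,
\[
\dot z_i-\dot{\tilde z}_i\le Ce^{2D|b_i|}\sum_{|j-i|\le1}(u_j-\tilde u_j)^+\le Ce^{2D|b_i|}\sum_{|j-i|\le1}e^{D|b_j|}y_j .
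\]
By \eqref{far}, $y_i\le C(1+|i|)^{1/2}$ and $y_i(t)\le C(1+|i|)^{1/2}\int_0^t\max_{|j-i|\le1}y_j\,dr$. Iterating $n$ times gives $y_i\le C^{n+1}T^n(1+|i|+n)^{(n+1)/2}/n!$, which tends to zero.

b) On an interval where $|b_i|\le1$ we have $\dot z_i\ge-Cz_i+C^{-1}\sum_{j\sim i}u_j$ and $u_i\ge e^{-D}z_i$. Both claims follow.
\end{proof}

\begin{theorem}\label{exist}
Assume (A2), or let $\Gamma$ be finite. Every $x\in\ell^\infty$ supported in $\Gamma$ is the initial value of a unique global solution on $\Gamma$. For $\Gamma=\Z^d$ this solution $\varphi(t,\omega,x)$ has the cocycle property
\[
\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x)),
\]
it is Lipschitz continuous in $(x,\sigma\omega)$ on bounded subsets of $\ell^\infty\times C([0,t];\ell^\infty)$, and
\begin{equation}\label{growth}
\|\varphi(t,\omega,x)\|_p\le e^{CQ(\omega)}\|x\|_p,\qquad 0\le t\le1,\quad 1\le p\le\infty .
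\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{zeq} reads $\dot z=V(b(t),z)$ with $V_i(b,z)=F_i(\Phi(b,z))/\Phi_i'(b_i,z_i)$. By \eqref{flow}, $V$ is Lipschitz on bounded subsets of $\ell^\infty\times\ell^\infty$, and $|V_i|\le Ce^{2D\|b\|}\sum_{|j-i|\le1}|z_j|$. Thus Picard iteration gives a global solution, with the stated continuity and with components that are measurable in $\omega$. The cocycle property follows from uniqueness and the freedom to change the base time. Iterating the bound on $V_i$ gives $\|u(t)\|_p\le e^C\|u(s)\|_p$ if $t-s\le1$ and $\|b\|\le1$ on $[s,t]$. At most $Q$ such intervals cover $[0,1]$.
\end{proof}

Without (A2) we construct solutions by compactness.

\begin{lemma}\label{limit}
Let $\Gamma_n\uparrow\Z^d$ be finite sets, and let $u^n$ be the solution on $\Gamma_n$ that starts from the restriction of $x$. If the $u^n$ are uniformly bounded on compact time intervals, then a subsequence converges componentwise to the global solution starting from $x$.
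\end{lemma}

\begin{proof}
For each $i$ the functions $z_i^n$ and $\dot z_i^n$ are locally bounded, uniformly in $n$. Apply the Arzel\`a--Ascoli theorem and pass to the limit in the integrated form of \eqref{zeq}.
\end{proof}

\section{The Lyapunov exponent of the linear system}

In this section $a\in\ell^\infty$, and $\gamma$ is a sequence with $|\gamma_i|\le C|\sigma_i|$. Consider a nearest neighbor path $X$ on $[s,t]$ with $N$ jumps, which stays at $x_r$ during $[t_r,t_{r+1})$, where $t_0=s$ and $t_{N+1}=t$. Put
\[
W(X)=\sum_{r=0}^N\gamma_{x_r}\big(\omega_{x_r}(t_{r+1})-\omega_{x_r}(t_r)\big).
\]
Let $\EX$ denote expectation for the random walk with generator $\nu\Delta$, so that $\EX e^{\vartheta N}=\exp(\kappa(t-s)(e^\vartheta-1))$. For $\vartheta\ge0$ define
\[
G^\vartheta_{s,t}(i,j)=\EX\Big[\exp\Big(\vartheta N+\int_s^ta_{X_r}dr+W(X)\Big)1_{\{X_t=j\}}\,\Big|\,X_s=i\Big].
\]
We omit $\vartheta$ when it is zero, and we add a superscript $\Gamma$ when only paths staying in $\Gamma$ are counted. These kernels satisfy the Chapman--Kolmogorov equation. With $\beta_i(t)=\gamma_i(\omega_i(t)-\omega_i(s))$ and $\Gamma$ finite, the Picard series of
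\begin{equation}\label{FK}
\dot z_j=\nu e^\vartheta\sum_{i\sim j,\,i\in\Gamma}e^{\beta_i-\beta_j}z_i+(a_j-\kappa)z_j,\qquad j\in\Gamma,
\end{equation}
is the expansion of $z_j(t)=e^{-\beta_j(t)}\sum_iz_i(s)G^{\vartheta,\Gamma}_{s,t}(i,j)$ in the number of jumps. The same is true for $\Gamma=\Z^d$ under (A2). So if $f_i(\zeta)=a_i\zeta$, $h_i(\zeta)=c_i\zeta$ and $\gamma=\sigma c$, the solution of \eqref{sys} on $\Gamma$ is $u_j(t)=e^{-\lambda t}\sum_ix_iG^\Gamma_{0,t}(i,j)$.

Disjoint increments of an fBm are positively correlated for $H>1/2$ and negatively correlated for $H<1/2$. In the first case we bound the variance of $W$ by adding the missing covariances. In the second we drop all covariances and use concavity. For a path on $[0,t]$ that starts at $i$ and has at most $n$ jumps, this gives
\begin{equation}\label{var}
\operatorname{Var}W(X)\le C\sigma_{i,n}^2\,t^{2H}(n+1)^{(1-2H)^+}.
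\end{equation}
For $t\ge1$ the right-hand side is at most $C\sigma_{i,n}^2(n+t)^{2\bar H}$. Let $S_{n,t,i}$ be the supremum of $W$ over these paths. The next estimate is the key to this section.

\begin{lemma}\label{key}
There is $C_0=C_0(H,d)$ such that $\E S_{n,t,i}\le C_0\|\gamma\|\,t^H(n+1)^{1-H}$.
\end{lemma}

\begin{proof}
By scaling and monotonicity in $n$, it suffices to show $\E S_{n,1,i}\le Cn^{1-H}$ for $n\ge1$ and $\|\gamma\|\le1$. Let $T_{k,l}$ be the tent function of height one on $I_{k,l}=(l2^{-k},(l+1)2^{-k})$. On $[0,1]$ we have the uniformly convergent expansion
\[
\omega_x(r)=r\omega_x(1)+\sum_{k\ge0}\sum_{0\le l<2^k}\xi_{x,k,l}T_{k,l}(r).
\]
Here $\xi_{x,k,l}$ is the value of $\omega_x$ at the midpoint of $I_{k,l}$ minus the mean of its values at the endpoints. Accordingly $W=W_{-1}+\sum_{k\ge0}W_k$. We have $W_{-1}\le\max_{|x-i|\le n}|\omega_x(1)|$, so (G1) gives $\E\sup W_{-1}\le C\sqrt{\log(n+1)}\le Cn^{1-H}$.

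Fix $k\ge0$. The covariance of $\xi_{x,k,l}$ and $\xi_{x,k,l'}$ is a constant times $2^{-2kH}$ times the fourth central difference, with step $1/2$, of $|\cdot|^{2H}$ at $l-l'$. Its modulus is therefore at most $C2^{-2kH}(1+|l-l'|)^{2H-4}$, which is summable in $l'$. Different sites are independent. Hence, for $l_1<\dots<l_m$, any sites $y_r$ and any signs,
\begin{equation}\label{sumvar}
\operatorname{Var}\Big(\sum_{r=1}^m\pm\,\xi_{y_r,k,l_r}\Big)\le Cm2^{-2kH}.
\end{equation}
Now
\[
W_k(X)=\sum_l\int_{I_{k,l}}\gamma_{X_r}\xi_{X_r,k,l}\,\dot T_{k,l}(r)\,dr .
\]
A term vanishes if $X$ does not jump in $I_{k,l}$. Every term is at most $2|\xi_{y,k,l}|$ for some site $y$ visited during $I_{k,l}$. Put $m=\min\{n,2^k\}$. It follows that $W_k(X)$ is at most twice one of the sums in \eqref{sumvar}, with $\sum_r|y_r-y_{r-1}|\le n$ and $y_0=i$. The number of such sums is at most
\[
2^m\binom{2^k}{m}2^{dm}\binom{n+dm}{dm}\le\exp\big(Cm(1+|\log\varrho|)\big),\qquad\varrho=2^k/n,
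\]
where we used $\binom pq\le(ep/q)^q$. By (G1),
\[
\E\sup W_k\le Cm2^{-kH}(1+|\log\varrho|)^{1/2}=Cn^{1-H}\min\{\varrho^{1-H},\varrho^{-H}\}(1+|\log\varrho|)^{1/2}.
\]
The sum over $k$ is at most $Cn^{1-H}$.
\end{proof}

Put $g_t(i,j)=\E\log G_{0,t}(i,j)$. For $t>0$, $\log G_{0,t}(i,j)$ is integrable by Jensen's inequality and \eqref{var}. Moreover $g_t(i,j)\ge\log p_t(i,j)-\|a\|t$, where $p_t$ is the transition probability of the walk. Define
\[
\Lambda=\Lambda(a,\gamma)=\sup_{t>0,\ i,j\in\Z^d}\frac{g_t(i,j)}t .
\]

\begin{theorem}\label{lin}
a) For every $i$, $g_t(i,i)/t\to\Lambda$ as $t\to\infty$. With $C_1=C_0^{1/H}$ and any $\vartheta>0$,
\begin{equation}\label{Lbound}
\Lambda\le\sup_ia_i+\kappa(e^\vartheta-1)+C_1\|\gamma\|^{1/H}\vartheta^{1-1/H}<\infty .
\end{equation}

b) For every $\eps>0$ there is $\eta_0>0$ such that, a.s., for all $t\ge0$ and all $i,j$,
\[
G^{\eta_0}_{0,t}(i,j)\le Kw_i^\eps\,e^{(\Lambda+\eps)t-\eta_0|i-j|}.
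\]

c) Almost surely $t^{-1}\log\sum_jG_{0,t}(0,j)\to\Lambda$. Under (A2), also $t^{-1}\log\sup_j\sum_iG_{0,t}(i,j)\to\Lambda$.

d) The function $s\mapsto\Lambda(a,s\gamma)$ is even and convex. If $\gamma\ne0$, then for large $s$
\[
C^{-1}s^{1/H}(\log s)^{1-1/H}\le\Lambda(a,s\gamma)\le Cs^{1/H}(\log s)^{1-1/H}.
\]
\end{theorem}

For $a=0$ and $\gamma=\one$, the sum $\sum_jG_{0,t}(0,j)$ is the partition function of \cite{KMV}. So a) and c) show that their exponent is finite for $H>1/2$.

\begin{proof}
a) The Chapman--Kolmogorov equation gives $g_{s+t}(i,j)\ge g_s(i,k)+g_t(k,j)$. The walk is reversible and $\omega(t)-\omega(t-\cdot)$ is again a family of fBms, so $g_t(i,j)=g_t(j,i)$. Fix $t,j,j'$ and write a large $T$ as $2mt+2r$ with $1\le r<1+t$. Then
\[
g_T(i,i)\ge2g_r(i,j)+2m\,g_t(j,j').
\]
This proves $g_T(i,i)/T\to\Lambda\in(-\infty,\infty]$. Next, $G_{0,t}(0,0)$ is bounded below by a product over blocks of integer length $T$, with the constant path on the remaining interval. Birkhoff's theorem and \eqref{osc} give, after letting $T\to\infty$,
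\begin{equation}\label{low}
\liminf_{t\to\infty}t^{-1}\log G_{0,t}(0,0)\ge\Lambda\qquad\text{a.s.}
\end{equation}
By (G2) and \eqref{var}, Lemma \ref{BC} applies to $S_{n,t,i}-\E S_{n,t,i}$ for $t\in\N$, with $m=n+t$. Lemma \ref{key} and Young's inequality give $\E S_{n,t,i}\le\vartheta(n+1)+C_1\|\gamma\|^{1/H}\vartheta^{1-1/H}t$. Hence, a.s., for all $t\in\N$ and all paths on $[0,t]$ starting at any $i$,
\begin{equation}\label{Wb}
W(X)\le K+(\vartheta+\eps)N+\big(C_1\|\gamma\|^{1/H}\vartheta^{1-1/H}+\eps\big)t+\eps\log w_i .
\end{equation}
Inserting this in the definition of $G$, comparing with \eqref{low} and letting $\eps\to0$ proves \eqref{Lbound}.

b) Let $\eps\le1$, $3\eta\le1$, and first let $t\in\N$. By \eqref{Wb} with $\vartheta=1$, the paths with $N>Lt$ contribute to $G^{3\eta}_{0,t}(i,j)$ at most
\[
Kw_i^\eps e^{Ct}\,\EX\big[e^{3N}1_{\{N>Lt\}}\big]\le Kw_i^\eps e^{(C-L+\kappa e^4)t}.
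\]
Fix $L$ so large that this is at most $Kw_i^\eps e^{\Lambda t}$. Let $\tilde G_t(i,j)$ be the contribution to $G_{0,t}(i,j)$ of the paths with $N\le Lt$. It vanishes unless $|i-j|\le Lt$, and in that case $\E\log\tilde G_t(i,j)\le g_t(i,j)\le\Lambda t$. By (G2), \eqref{var} and Lemma \ref{BC} with $m=t$, we get $\tilde G_t(i,j)\le Kw_i^\eps e^{(\Lambda+\eps)t}$. Choose $\eta$ with $3\eta L\le\eps$. Then $G^{3\eta}_{0,t}(i,j)\le Kw_i^\eps e^{(\Lambda+2\eps)t}$. Since $N\ge|i-j|$,
\[
G^\eta_{0,t}(i,j)\le Kw_i^\eps e^{(\Lambda+2\eps)t-2\eta|i-j|}.
\]
For real $t\in[n-1,n)$, let the path rest at $j$ during $[t,n]$ and use \eqref{osc}. This gives
\[
G^\eta_{0,t}(i,j)\le Ce^{CB_{j,n-1}}G^\eta_{0,n}(i,j)\le Ke^{\eps n}w_i^\eps e^{\sqrt{|i-j|}}\,G^\eta_{0,n}(i,j).
\]
As $\sqrt{|i-j|}\le\eta|i-j|+C$, the claim follows with $3\eps$ in place of $\eps$.

c) This follows from b) and \eqref{low}.

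d) Each $g_t(i,j)$ is even and convex in $s$, hence so is $\Lambda$. The upper bound is \eqref{Lbound} with $\vartheta=\log s$. For the lower bound choose $i$ with $\gamma_i\ne0$, a neighbor $j$, and $\tau\le1$. Let $A=\gamma_i\omega_i(\tau)$, and let $A'$ be the average of $W$ over the paths $i\to j\to i$ on $[0,\tau]$ with uniformly distributed jump times. These paths have total probability $e^{-\kappa\tau}(\nu\tau)^2/2$. By Jensen's inequality, the kernel for $s\gamma$ satisfies
\[
\log G^{\{i,j\}}_{0,\tau}(i,i)\ge s\max\{A,A'\}+2\log\tau-C .
\]
The variable $A-A'$ is centered Gaussian. Its standard deviation is $\tau^H$ times a positive constant, since its part coming from $\omega_i$ is $2\gamma_i\int_0^1(2r-1)\omega_i(r\tau)dr$. Therefore
\begin{equation}\label{two}
\E\log G^{\{i,j\}}_{0,\tau}(i,i)\ge C^{-1}s\tau^H+2\log\tau-C .
\end{equation}
Take $\tau^H=L(\log s)/s$ with a large constant $L$. For large $s$ the right-hand side of \eqref{two} exceeds $\log s$, so $\Lambda\ge(\log s)/\tau$.
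\end{proof}

\section{Local exponential stability of the trivial solution}

In this section $G$ is built from $a=a^0$ and $\gamma=\sigma c^0$, and
\[
\Lambda_0=\Lambda(a^0,\sigma c^0).
\]

\begin{definition}
The trivial solution is \emph{locally exponentially stable with rate} $\mu>0$ if for almost every $\omega$ there are $r,\alpha>0$ such that each $x$ with $\|wx\|_2\le r$ has a global solution and $\|u(t)\|_2\le\alpha e^{-\mu t}$ for $t\ge0$.
\end{definition}

Under (A2) we have $w=\one$, and this is the notion used in \cite{BGHS}. If (A2) fails, some weight is needed. Indeed, then $\sup_i\sigma_i\omega_i(1)=\infty$ a.s., by the second Borel--Cantelli lemma. For $f_i=0$ and $h_i(\zeta)=\zeta$, the solution from $r\ee_i$ has $u_i(1)\ge re^{\sigma_i\omega_i(1)-\kappa-\lambda}$, so no unweighted ball stays bounded.

We bound small solutions from above and from below by the linear kernel.

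\begin{lemma}\label{up}
There is a constant $C_2$ with the following property. Let $u$ be a solution on a finite set $\Gamma$, let $0<\eta\le1$ and $n\le t\le n+1$. If $e^{DB_{i,n}}|u_i(r)|\le\eta$ for all $i$ and all $r\in[n,t]$, then
\[
|u_j(t)|\le e^{C_2\eta-\lambda(t-n)}\sum_i|u_i(n)|\,G^{2\eta}_{n,t}(i,j).
\]
\end{lemma}

\begin{proof}
Take $n$ as base time, so that $\beta_i=c_i^0b_i$. By \eqref{flow}, both $e^{\beta_i}\Phi_i'(-b_i,u_i)$ and $e^{\beta_i}z_i/u_i$ lie in $[e^{-\eta},e^\eta]$. By (A3), $|f_i(u_i)/u_i-a_i^0|\le D\eta$. Thus \eqref{zeq} implies, for almost every time,
\[
\frac d{dt}|z_j|\le\nu e^{2\eta}\sum_{i\sim j}e^{\beta_i-\beta_j}|z_i|+(a_j^0-\kappa-\lambda+C\eta)|z_j| .
\]
The off-diagonal coefficients are nonnegative, so we can compare with \eqref{FK}. Finally $|u_j|\le e^{\eta+\beta_j}|z_j|$.
\end{proof}

\begin{lemma}\label{down}
Almost surely, the following holds for every global solution $u\ge0$ with $u(0)\ne0$ and every $i$. If $u_i(t)\to0$, then $\liminf_{t\to\infty}t^{-1}\log u_i(t)\ge\Lambda_0-\lambda$.
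\end{lemma}

\begin{proof}
Fix $i$ and $\eps>0$. By Theorem \ref{lin} a) and monotone convergence, there are $T\in\N$ and a finite $\Gamma\ni i$ with $\E\log G^\Gamma_{0,T}(i,i)>(\Lambda_0-\eps)T$. Let $\psi(\omega,\zeta)$ be the $i$-th component, at time $T$, of the solution on $\Gamma$ starting from $\zeta\ee_i$. Differentiating the finite system \eqref{zeq} with respect to its initial value gives $\psi(\omega,\zeta)/\zeta\to e^{-\lambda T}G^\Gamma_{0,T}(i,i)$ as $\zeta\downarrow0$. By Lemma \ref{comp} b), $\log(\psi/\zeta)$ has an integrable lower bound that does not depend on $\zeta>0$. Hence, for small $r>0$,
\[
\xi(\omega)=\inf_{0<\zeta\le r}\log\frac{\psi(\omega,\zeta)}\zeta\qquad\text{satisfies}\qquad\E\xi>(\Lambda_0-\lambda-\eps)T .
\]
For all large $k$ we have $0<u_i(kT)\le r$. Lemma \ref{comp} a) then yields
\[
u_i((k+1)T)\ge\psi(\theta_{kT}\omega,u_i(kT))\ge e^{\xi(\theta_{kT}\omega)}u_i(kT).
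\]
Apply Birkhoff's theorem. Intermediate times are covered by Lemma \ref{comp} b), because $Q_i(\theta_n\omega)=o(n)$. The exceptional set does not depend on $u$, and we let $\eps\to0$ along a sequence.
\end{proof}

\begin{theorem}\label{local}
Assume (A1) and (A3). The trivial solution is locally exponentially stable, with some rate, if and only if $\Lambda_0<\lambda$. More precisely:

a) Let $0<\mu<\lambda-\Lambda_0$. There is a random variable $r>0$, depending only on $\omega|_{\R^+}$, such that a.s. every $x$ with $\|wx\|\le r$ has a global solution, and
\[
\|w^{1/2}u(t)\|_p\le Ke^{-\mu t}\|wx\|_p,\qquad t\ge0,\quad1\le p\le\infty .
\]

b) No rate $\mu>\lambda-\Lambda_0$ is possible. If $\Lambda_0>\lambda$, then a.s. no component of a nonzero nonnegative global solution tends to zero.

c) If $a^0=c^0=0$, then $\Lambda_0=0$, and $r$ can be chosen so that $\|u(t)\|_p\le2e^{-\lambda t}\|x\|_p$ for all $t\ge0$ and all $p$.
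\end{theorem}

\begin{proof}
a) Choose $0<\eps<\min\{\mu,1/2\}$ with $\mu+2\eps<\lambda-\Lambda_0$. Let $\eta_0$ be given by Theorem \ref{lin} b), and take $\eta\in(0,1]$ with $2\eta\le\eta_0$ and $C_2\eta\le\eps$. By \eqref{osc} there is $K_1$ with $e^{DB_{i,n}}\le K_1e^{\eps n}w_i^{1/2}$ for all $i$ and $n$. Let $u$ be the solution on a finite set $\Gamma$ that starts from the restriction of $x$, and put
\[
y(t)=K_1e^{\eps t}\|w^{1/2}u(t)\| .
\]
As long as $y\le\eta$ on $[0,t]$, Lemma \ref{up} applies on each unit interval. With the Chapman--Kolmogorov equation and Theorem \ref{lin} b) we obtain
\begin{equation}\label{conv}
w_j^{1/2}|u_j(t)|\le w_j^{1/2}e^{\eps(t+1)-\lambda t}\sum_i|x_i|G^{\eta_0}_{0,t}(i,j)\le Ke^{-\mu t}\sum_ie^{-\eta_0|i-j|/2}w_i|x_i| .
\end{equation}
In particular $y(t)\le K_2e^{-(\mu-\eps)t}\|wx\|$, where $K_2\ge K_1$ does not depend on $\Gamma$. Set $r=\eta/(2K_2)$. If $\|wx\|\le r$, the continuous function $y$ starts below $\eta$ and can never reach $\eta$. So \eqref{conv} holds for all $t$, and by Lemma \ref{limit} it passes to the solution on $\Z^d$. Young's convolution inequality concludes the proof.

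b) This follows from Lemma \ref{down}, applied for the first claim to a small positive multiple of $\ee_0$. Together, a) and b) give the stated equivalence.

c) Here $G=p$ is the transition probability of the walk, so $\Lambda_0=0$. By the proof of a), Lemma \ref{up} applies on $[n,n+1]$ with $\eta_n=\eta e^{-(\mu-\eps)n}$. All row and column sums of $G_{n,t}^{2\eta_n}$ equal $\exp(\kappa(t-n)(e^{2\eta_n}-1))$. Hence $\|u(t)\|_p\le\exp(C\sum_n\eta_n)e^{-\lambda t}\|x\|_p$ on every finite $\Gamma$, and so also in the limit. The first factor is at most $2$ if $\eta$ is small.
\end{proof}

Suppose that $\sigma c^0\ne0$ and $\Lambda(a^0,0)<\lambda$, and replace $\sigma$ by $s\sigma$. By Theorem \ref{lin} d) there is a critical intensity $s_c\in(0,\infty)$ such that local exponential stability holds exactly for $|s|<s_c$.

\section{Global exponential stability of the trivial solution}

We now assume (A2$'$), except in Proposition \ref{perc}.

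\begin{definition}
The trivial solution is \emph{globally exponentially stable with rate} $\mu>0$ if, a.s., $\|\varphi(t,\omega,x)\|\le Ke^{-\mu t}\|x\|$ for all $t\ge0$ and $x\in\ell^\infty$.
\end{definition}

By Lemma \ref{comp},
\[
M(t,\omega,R):=\sup_{\|x\|\le R}\|\varphi(t,\omega,x)\|=\max_\pm\|\varphi(t,\omega,\pm R\one)\| .
\]
This quantity is measurable in $\omega$, and continuous and nondecreasing in $R$. By \eqref{growth} and Lemma \ref{comp} b), for $T\in\N$ and $R>0$,
\begin{equation}\label{dom}
\Big|\log\frac{M(T,\omega,R)}R\Big|\le\xi_T^*(\omega):=C\sum_{n=0}^{T-1}Q(\theta_n\omega).
\end{equation}
Let $L_0(T,\omega)$ and $L_\infty(T,\omega)$ be the upper limits of $M(T,\omega,R)/R$ as $R\to0$ and $R\to\infty$, respectively. We have $M(T+T',\omega,R)\le M(T',\theta_T\omega,M(T,\omega,R))$. Together with \eqref{dom}, this shows that $\log L_\infty$ is subadditive and integrable. By Kingman's theorem the \emph{exponent at infinity}
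\[
\Lambda_\infty:=\lambda+\lim_{T\to\infty}\frac1T\log L_\infty(T,\omega)=\lambda+\inf_{T\in\N}\frac1T\E\log L_\infty(T,\cdot)
\]
exists a.s. and is deterministic. We also need the following controllability condition.
\begin{itemize}
\item[\bf(A4)] For all $R,r>0$ there are $T\in\N$ and a path $k\in\Omega$ with finitely many nonzero components such that $M(T,k,R)<r$.
\end{itemize}
The next two propositions make $\Lambda_\infty$ and (A4) explicit.

\begin{proposition}\label{infty}
Suppose that $h_i(\zeta)/\zeta\to c_i^\pm$ as $\zeta\to\pm\infty$ for each $i$. Suppose also that $a^\pm\in\ell^\infty$ satisfy $\limsup_{\zeta\to\pm\infty}\sup_i(f_i(\zeta)/\zeta-a_i^\pm)\le0$. Then
\[
\Lambda_\infty\le\max_\pm\Lambda(a^\pm,\sigma c^\pm).
\]
If $f_i(\zeta)/\zeta\to a_i^\pm$ uniformly in $i$, equality holds. If in that case $\Lambda_\infty>\lambda$, then a.s. the solution starting from some multiple of $\ee_0$ grows exponentially.
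\end{proposition}

\begin{proof}
Let $G^\pm$ be the kernels for $(a^\pm,\sigma c^\pm)$. Lemma \ref{asym} in the appendix, applied to $u$ and to $-u$, gives
\[
L_\infty(T,\omega)\le e^{-\lambda T}\max_\pm\sup_j\sum_iG^\pm_{0,T}(i,j),
\]
with equality in the uniform case. Theorem \ref{lin} c) gives the first two claims.

For the last claim assume, by symmetry, that $\Lambda(a^+,\sigma c^+)>\lambda$. Choose $T\in\N$ with $\E\log G^+_{0,T}(0,0)>\lambda T$. By Lemma \ref{asym}, Lemma \ref{comp} b) and monotone convergence, the variable $\xi=\inf_{\zeta\ge R}\log(\varphi_0(T,\cdot,\zeta\ee_0)/\zeta)$ has positive mean for large $R$. So the sums $\Xi_n=\sum_{k<n}\xi(\theta_{kT}\omega)$ grow linearly. If $\zeta\ge R\exp(-\inf_{n\ge0}\Xi_n)$, induction and Lemma \ref{comp} a) give $\varphi_0(nT,\omega,\zeta\ee_0)\ge\zeta e^{\Xi_n}$ for all $n$. Intermediate times are again covered by Lemma \ref{comp} b).
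\end{proof}

\begin{proposition}\label{control}
If $\sup_if_i(\zeta)/\zeta<\lambda$ for every $\zeta\ne0$, then (A4) holds. If $f_i=f$ for all $i$, this condition is also necessary for (A4).
\end{proposition}

\begin{proof}
Take $k=0$. The solution of $\dot y=-\lambda y+\sup_if_i(y)$, $y(0)=R$, tends to zero, and $y\one$ is a supersolution. The proof of Lemma \ref{comp} a) applies to supersolutions, so $0\le\varphi(t,0,R\one)\le y(t)\one$. Negative data are handled in the same way.

Conversely, let $f_i=f$ and, say, $f(R)\ge\lambda R$ for some $R>0$. Let $k$ have finitely many nonzero components. Translate $\varphi(\cdot,k,R\one)$ in space by a sequence of sites tending to infinity. As in Lemma \ref{limit}, a subsequence converges to the noise-free solution starting from $R\one$. That solution is constant in space and stays at or above $R$. Hence $M(T,k,R)\ge R$ for all $T$, and (A4) fails.
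\end{proof}

We now show that every ball enters the local basin of attraction, whatever the size of the noise.

\begin{lemma}\label{enter}
Assume $\Lambda_\infty<\lambda$ and (A4). Let $r>0$ be a random variable that depends only on $\omega|_{\R^+}$. Then a.s., for every $R>0$, there is $n\in\N$ with $M(n,\omega,R)<r(\theta_n\omega)$.
\end{lemma}

\begin{proof}
Choose $T_0\in\N$ with $\E\log L_\infty(T_0,\cdot)<0$. By \eqref{dom} and monotone convergence, the variable $\xi=\sup_{R\ge R_0}\log(M(T_0,\cdot,R)/R)$ has negative mean for large $R_0$. By monotonicity, $M(T_0,\omega,R)\le e^{\xi(\omega)}\max\{R,R_0\}$ for every $R$. Following the construction of Loynes \cite{Loynes}, put
\[
\rho(\omega)=R_0\exp\Big(\sup_{m\ge0}\sum_{j=1}^m\xi(\theta_{-jT_0}\omega)\Big).
\]
Then $\rho$ is a.s. finite, depends only on $\omega|_{\R^-}$, and satisfies $\rho(\theta_{T_0}\omega)=\max\{R_0,e^{\xi(\omega)}\rho(\omega)\}$. By induction,
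\[
M(nT_0,\omega,R)\le\max\Big\{R\exp\Big(\sum_{j<n}\xi(\theta_{jT_0}\omega)\Big),\ \rho(\theta_{nT_0}\omega)\Big\}.
\]
The first term tends to zero. Hence $M(nT_0,\omega,R)\le\rho(\theta_{nT_0}\omega)$ for all large $n$. It therefore suffices to find $T\in\N$ such that
\[
A=\{\omega:M(T,\omega,\rho(\omega))<r(\theta_T\omega)\}
\]
has positive probability. Indeed, ergodicity then gives $\theta_{nT_0}\omega\in A$ infinitely often.

Choose $R_1,r_1>0$ with $\PP(\rho\le R_1)>1/2$ and $\PP(r\ge r_1)>1/2$. Let $T$ and $k$ be given by (A4) for these two numbers. The event
\[
A_0=\{\rho(\omega)\le R_1,\ r(\theta_T\omega)\ge r_1\}
\]
has positive probability. By the continuity in Theorem \ref{exist}, there is $\delta>0$ such that $M(T,\omega,R_1)<r_1$ on
\[
U=\Big\{\omega:\sup_{0\le t\le T}\|\sigma(\omega(t)-k(t))\|<\delta\Big\}.
\]
Thus $A_0\cap U\subset A$. Consider the paths $q\in\Omega$ with finitely many nonzero components and $\dot q_i\in C_c^\infty(0,T)$. Let $\mathcal Q$ be a countable set of them that is dense for uniform convergence. By the second part of \eqref{far}, almost every $\omega$ lies in $U-q$ for some $q\in\mathcal Q$. Hence $\PP(A_0\cap(U-q))>0$ for some $q$. Adding $q$ changes neither $\omega|_{\R^-}$ nor $(\theta_T\omega)|_{\R^+}$, so $A_0+q=A_0$. By (G3), $\PP(A_0\cap U)>0$.
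\end{proof}

We are ready for the main result.

\begin{theorem}\label{global}
Assume (A1), (A2$'$) and (A3). The trivial solution is globally exponentially stable, with some rate, if and only if
\[
\max\{\Lambda_0,\Lambda_\infty\}<\lambda\qquad\text{and (A4) holds.}
\]
In that case the following statements are true.

a) For every $R>0$ and $0<\mu<\lambda-\Lambda_0$, a.s.,
\[
\|\varphi(t,\omega,x)\|_p\le Ke^{-\mu t}\|x\|_p\qquad\text{for }\|x\|\le R,\quad t\ge0,\quad1\le p\le\infty .
\]
If $a^0=c^0=0$, one can take $\mu=\lambda$.

b) Global exponential stability holds with every rate $\mu<\lambda-\max\{\Lambda_0,\Lambda_\infty\}$, and with no rate larger than $\lambda-\max\{\Lambda_0,\Lambda_\infty\}$.
\end{theorem}

\begin{proof}
Suppose that global exponential stability holds with rate $\mu$. Then $\mu\le\lambda-\Lambda_0$ by Lemma \ref{down}, and $\mu\le\lambda-\Lambda_\infty$ by the definition of $\Lambda_\infty$. Given $R$ and $r$, a typical $\omega$ satisfies $M(T,\omega,R)<r$ for some $T\in\N$. By \eqref{far} and continuity, this remains true when all but finitely many components of $\omega$ are replaced by zero. So (A4) holds. For the rest of the proof we assume the two conditions.

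a) Apply Lemma \ref{enter} with the radius $r$ of Theorem \ref{local}. Use \eqref{growth} up to the resulting time $n$, and Theorem \ref{local} for $\theta_n\omega$ afterwards.

b) Let $0<\mu<\lambda-\max\{\Lambda_0,\Lambda_\infty\}$. By Theorem \ref{local} a) and the definition of $\Lambda_\infty$,
\[
\limsup_{T\to\infty}\frac1T\log\max\{L_0(T,\omega),L_\infty(T,\omega)\}<-\mu\qquad\text{a.s.},
\]
with a deterministic gap. These variables are bounded in modulus by the uniformly integrable family $\xi_T^*/T$. By Fatou's lemma we can fix $T\in\N$ with $\E\log\max\{L_0,L_\infty\}(T,\cdot)<-\mu T$. By monotone convergence there are then $0<r_0<R_0$ such that
\[
\xi=\sup_{R\notin[r_0,R_0]}\log\frac{M(T,\cdot,R)}R\qquad\text{satisfies}\qquad\E\xi<-\mu T .
\]
Let $\tau(\omega)$ be the least $m\in\N$ such that $M(nT,\omega,R_0)<r_0$ for all $n\ge m$. By a), $\tau$ is a.s. finite. Fix $m$ so large that $\tilde\xi=\xi+2\xi_T^*1_{\{\tau>m\}}$ still has mean less than $-\mu T$.

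Let $x\in\ell^\infty$ and $y_n=\|\varphi(nT,\omega,x)\|$. Call $n$ exceptional if $y_n\in[r_0,R_0]$ and $\tau(\theta_{nT}\omega)\le m$. If $n$ is not exceptional, then $y_{n+1}\le\exp(\tilde\xi(\theta_{nT}\omega))y_n$, by the definition of $\xi$ and by \eqref{dom}. If $n$ is exceptional, the same holds with $\tilde\xi+2\xi_T^*$ in place of $\tilde\xi$, and $y_{n'}<r_0$ for all $n'\ge n+m$. So there are at most $m$ exceptional indices, whatever $x$ is. Consequently
\[
y_n\le\|x\|\exp\Big(\sum_{j<n}\tilde\xi(\theta_{jT}\omega)+2m\max_{j<n}\xi_T^*(\theta_{jT}\omega)\Big).
\]
The exponent does not depend on $x$. By Birkhoff's theorem it equals $n\E\tilde\xi+o(n)$. Intermediate times cost a factor $\exp(\xi_T^*(\theta_{nT}\omega))=e^{o(n)}$, by \eqref{growth}. This proves global exponential stability with rate $\mu$.
\end{proof}

For flat coefficients we obtain the following global version of the theorem in \cite{BGHS}.

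\begin{corollary}\label{flat}
Assume (A1), (A2$'$), (A3) and $f_i'(0)=h_i'(0)=0$. Suppose that $a^*=\sup_{i,\,\zeta\ne0}f_i(\zeta)/\zeta<\lambda$, and that $h_i(\zeta)=o(\zeta)$ as $|\zeta|\to\infty$ for each $i$. Then for every $R>0$, a.s.,
\[
\|\varphi(t,\omega,x)\|_2\le Ke^{-\lambda t}\|x\|_2\qquad\text{for }\|x\|_2\le R,\quad t\ge0,
\]
and the rate $\lambda$ is optimal.
\end{corollary}

\begin{proof}
We have $\Lambda_0=0$. Proposition \ref{infty} gives $\Lambda_\infty\le\Lambda(a^*\one,0)=a^*$, and Proposition \ref{control} gives (A4). Apply Theorem \ref{global} a) and Theorem \ref{local} b).
\end{proof}

Sublinearity cannot be omitted. Take $f_i=0$ and $h_i(\zeta)=h_0(\zeta):=\sqrt{1+\zeta^2}-1$, with noise intensities $s\sigma$, where $0\ne\sigma\in\ell^2$. The trivial solution is locally stable with rate $\lambda$ for every $s$, while $\Lambda_\infty=\Lambda(0,s\sigma)$. By Theorem \ref{lin} d) there is $s_c\in(0,\infty)$ such that global exponential stability holds exactly for $|s|<s_c$. For $|s|>s_c$ some solutions with finitely supported data grow exponentially.

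Since Theorem \ref{local} covers homogeneous noise, one may hope that Corollary \ref{flat} does too, at least for finitely supported data. A block construction of the kind used for the contact process shows that this is false for $d\ge2$. We do not treat $d=1$.

\begin{proposition}\label{perc}
Let $d\ge2$, $H\in(0,1)$ and $f_i=0$. There are $s,R>0$ and a compactly supported $h\in C^2(\R)$ with $h(0)=h'(0)=0$ such that the following holds for $\sigma_i=s$ and $h_i=h$. The solution starting from $R\ee_0$ is global, and $\limsup_{t\to\infty}\|u(t)\|\ge R$ with positive probability.
\end{proposition}

\begin{proof}
Let $j_1,j_2$ be two coordinate vectors of $\Z^d$, and let $\Gamma=\{0,j_1,j_2\}$. Consider the kernel for $a=0$ and $\gamma=s\one$. By \eqref{two} we can fix $s$ with $\E\log G^\Gamma_{0,1}(0,0)>\lambda$. We have $G^\Gamma_{0,T}(0,j_l)\ge G^\Gamma_{0,T-1}(0,0)G^\Gamma_{T-1,T}(0,j_l)$. So by Birkhoff's theorem, $e^{-\lambda T}G^\Gamma_{0,T}(0,j_l)\to\infty$ in probability for $l=1,2$.

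Let $\eps>0$. Choose $T$ large, then $R$ large using Lemma \ref{asym}, and then $R'$ large. This makes the following event have probability at least $1-\eps$: the solution on $\Gamma$ with coefficient $h_0$ and initial value $R\ee_0$ stays below $R'$ on $[0,T]$, and is at least $R$ at $j_1$ and $j_2$ at time $T$. Let $h$ be compactly supported and equal to $h_0$ on $[-R'-1,R'+1]$. On this event the solution does not change when $h_0$ is replaced by $h$, as one sees from Definition \ref{sol} on short time intervals.

For the coefficient $h$, the solutions on finite sets are nonnegative and uniformly bounded. Indeed, at a maximal component lying above the support of $h$ the noise vanishes and the drift is negative. So Lemma \ref{limit} gives a global solution $u$.

Call $y\in\N_0j_1+\N_0j_2$ open if the above event occurs for the noise shifted by $y$ in space and by $|y|T$ in time. This depends only on the $\omega_i$ with $i\in y+\Gamma$. The open sites therefore form a field with a fixed finite range of dependence and density at least $1-\eps$. By \cite{LSS}, such a field dominates an independent one whose density tends to $1$ as $\eps\to0$. So for small $\eps$ there is, with positive probability, an infinite open path $0=y_0,y_1,\dots$ with steps in $\{j_1,j_2\}$. Lemma \ref{comp} a) gives $u_{y_n}(nT)\ge R$ for all $n$.
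\end{proof}

\section{Appendix}

We first prove the lemma stated in Section 2.

\begin{proof}[Proof of Lemma \ref{BC}]
Put $q=1-\bar H$. For $y\ge1$ we have $m+y\ge m^{1-q/2}y^{q/2}$, and therefore
\[
\PP(Y>\eps(m+y))\le\exp\big(-\eps^2m^qy^q/(L\sigma_{i,Lm}^2)\big),\qquad Y\in\mathcal Y_{m,i}.
\]
If (A2) fails, take $y=1+\sqrt{|i|}$. Since $m^qy^q\ge(m^q+y^q)/2$ and $\sigma$ is bounded, these probabilities are summable over $m$, $i$ and $Y$.

If (A2) holds, take a constant $y$ so large that $y'=\eps^2y^q/(2L)$ satisfies $\Sigma(y')<\infty$. The probability is then at most $\exp(-y'm^q/\|\sigma\|^2)\exp(-y'/\sigma_{i,Lm}^2)$. The sum of the second factor over $i$ is at most $(2Lm+1)^d\Sigma(y')$, so the probabilities are again summable.

In both cases, a.s. only finitely many $Y$ exceed $\eps(m+y)$, and $K$ absorbs these.
\end{proof}

The second result is the linearization at large amplitudes used in Section 6. It needs no convergence of $h_i'$.

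\begin{lemma}\label{asym}
Assume (A2$'$), or let $\Gamma$ be finite. Suppose that $h_i(\zeta)/\zeta\to c_i^+$ as $\zeta\to+\infty$ for each $i$, and that $a^+\in\ell^\infty$ satisfies $\limsup_{\zeta\to+\infty}\sup_i(f_i(\zeta)/\zeta-a_i^+)\le0$. Let $u$ be the solution on $\Gamma$ starting from $x\ge0$. Let $v$ be the solution with the same initial value and the coefficients $a_i^+\zeta$ and $c_i^+\zeta$. Then for every $T$ and almost every $\omega$,
\[
u(T)\le v(T)+o(\|x\|)\one\qquad\text{as }\|x\|\to\infty .
\]
If $f_i(\zeta)/\zeta\to a_i^+$ uniformly in $i$, then $\|u(T)-v(T)\|=o(\|x\|)$.
\end{lemma}

\begin{proof}
Constants may depend on $T$ and $\omega$, and only sites in $\Gamma$ are considered. By the proof of \eqref{growth}, $\|u(t)\|\le C\|x\|$ on $[0,T]$. The propagators $P_{s,t}$ of the linear system are positive and bounded by $C$.

Cut $[0,T]$ into $n$ intervals of length $\tau$, and let $\delta$ be the largest oscillation of $\sigma\omega$ in $\ell^\infty$ on one of them. Take $n$ so large that $\tau,\delta\le1$ and $\tau(\kappa+\lambda+D)\le1$. On such an interval $[s,s+\tau]$, with base time $s$, we have $\|u(t)-u(s)\|\le C(\tau+\delta)\|u(s)\|$ and $|\Phi_i'(-b_i,u_i)-1|\le C\delta$. Since $F$ is Lipschitz, $\|\dot z-F(u(s))\|\le C(\tau+\delta)\|u(s)\|$. Hence
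\[
\|u(s+\tau)-\Psi(u(s))\|\le C\tau(\tau+\delta)\|u(s)\|,\qquad\Psi(y):=\Phi\big(b(s+\tau),\,y+\tau F(y)\big).
\]
The same estimate holds for the linear system, with the corresponding map $\Psi^+$.

Let $\eps>0$ and $b=b(s+\tau)$. There is $C_\eps$ such that, for all $i$ and $\zeta\ge0$,
\[
f_i(\zeta)\le(a_i^++\eps)\zeta+C_\eps,\qquad|\Phi_i(b_i,\zeta)-e^{c_i^+b_i}\zeta|\le\eps\zeta+C_\eps .
\]
For each fixed $i$, the second bound follows from $\partial_b\log\Phi_i=h_i(\Phi_i)/\Phi_i$ and \eqref{flow}. For all but finitely many $i$ it follows from $b_i\to0$, because its left-hand side is at most $C|b_i|\zeta$. For $y\ge0$ we have $y+\tau F(y)\ge0$, and so $\Psi(y)\le\Psi^+(y)+C(\eps\|y\|+C_\eps)\one$. Therefore
\[
u(s+\tau)\le P_{s,s+\tau}u(s)+C\big((\tau(\tau+\delta)+\eps)\|x\|+C_\eps\big)\one .
\]
Apply $P_{s+\tau,T}$ and sum over the $n$ intervals to get
\[
u(T)\le v(T)+C\big((\tau+\delta+n\eps)\|x\|+nC_\eps\big)\one .
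\]
Divide by $\|x\|$ and let $\|x\|\to\infty$, then $\eps\to0$, and finally $n\to\infty$. In the uniform case we also have $f_i(\zeta)\ge(a_i^+-\eps)\zeta-C_\eps$, and the same argument gives the reverse inequality.
\end{proof}

\end{document}
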